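\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem*{organ}{Organization}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainprop}{Key Observation}
\theoremstyle{remark}
\newtheorem{rem}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KR}{\mathcal{KR}_{GH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}^1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hilb}{\mathrm{Hilb}_{\mathrm{Fano}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TR}{T_{\mathbb{R}}}

\title[Moduli of K\"ahler--Ricci solitons via the Ding functional]{The moduli space of K\"ahler--Ricci solitons via convexity of the Ding functional}
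\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inoue's theorem that Fano manifolds with K\"ahler--Ricci solitons form a canonical Hausdorff complex analytic moduli space.
We normalize the Ding functional on a local slice so that it is invariant under the automorphism group, and show that it is positive over the punctured null cone.
This positivity gives both the solitons on the closed orbits and, by convexity, the separation property.
No partial $C^0$-estimate, geometric flow, birational geometry of degenerations or infinite dimensional group is used, and no gluing of charts is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a short construction of the moduli space of Fano manifolds with K\"ahler--Ricci solitons.
We first recall the problem and what makes it hard.

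A Fano manifold can degenerate isotrivially to a different one, so there is no separated moduli space of all Fano manifolds.
The remedy, in the spirit of Fujiki and Schumacher \cite{FS}, is to keep only the manifolds with a canonical metric.
For K\"ahler--Einstein Fano manifolds this was carried out in \cite{Oda,LWX}, and Inoue \cite{Ino} extended it to solitons.
His moduli stack $\K(n)$ is a disjoint union of stacks $\K_{T,\chi}$, where $T$ is the torus generated by the soliton vector field.
It consists of the $T$-equivariant families of \emph{gentle} Fano $n$-folds, meaning those which degenerate equivariantly to a manifold with a soliton.

Let $\KR(n)$ be the set of biholomorphism classes of Fano $n$-folds with K\"ahler--Ricci solitons, with the complexified Gromov--Hausdorff topology.
We prove the main theorem of \cite{Ino} in full.

\begin{mainthm}[Theorem \ref{main} + Proposition \ref{GH}]
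The space $\KR(n)$ is Hausdorff. It carries a normal complex analytic structure and a morphism $\K(n)\to\KR(n)$ through which every morphism from $\K(n)$ to a complex space factors uniquely.
This property determines the complex structure.
\end{mainthm}

The heart of the theorem is separation: if $X_i\cong X_i'$ converge to manifolds $Y$ and $Y'$ with solitons, then $Y\cong Y'$.
The $X_i$ need not have solitons, so the uniqueness of solitons does not settle this.

The earlier treatments of this point known to us all rest on large theories.
Inoue, following \cite{LWX}, runs the continuity method and applies a partial $C^0$-estimate and the theory of Donaldson and Sun \cite{DS}.
He builds charts from a moment map on Sobolev spaces of almost complex structures and glues them by means of stacks.
The parallel construction of Dervan and Naumann \cite{DN} for constant scalar curvature metrics glues its charts by the theorem of Chen and Sun \cite{CS}, which is proved with the Calabi flow.
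For solitons, uniqueness of degenerations has also been obtained from the K\"ahler--Ricci flow \cite{WZ,TZZ} and from birational geometry \cite{HL2}; see \cite{BLXZ} for the algebraic theory.

Our tool is instead the following fact about a slice $B\subset V$ at a manifold $Y$ with a soliton.
Here $V$ is a representation of $G=\Aut_T(Y)$, and $X_b$ denotes the fibre over $b\in B$.

\begin{mainprop}[Lemma \ref{invariance} + Proposition \ref{barrier}]
The Ding functionals $D_b$ of the fibres $X_b$ can be normalized so that they are $G$-invariant and $\min D_0=0$.
Then $D_c>0$ for every $c\neq0$ in the null cone of $V$.
\end{mainprop}

The punctured null cone thus acts as a barrier.
First, it prevents a minimum of the Ding functional along a closed orbit from escaping, which produces solitons.
Second, consider a geodesic in the space of metrics on a nearby fibre along which $D$ is almost nonpositive.
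We follow it in steps of length one, and after each step we use $G$ to return to the reference metric.
The barrier keeps the base point from drifting away during this process.
So the end point is at bounded distance from the reference metric modulo $G$, and separation follows.
The moduli space is then simply the quotient of an open subset of a Hilbert scheme, with its sheaf of invariant functions.

Several ingredients are borrowed.
Cutting a geodesic at bounded distance and passing to a limit is the method of Darvas and Rubinstein \cite{DR} on a fixed manifold.
The closest work in families is that of Pan and Trusiani \cite{PT}, who treat K\"ahler--Einstein metrics when the automorphism group is discrete; Lemma \ref{compact} is a weighted version of the smooth case of their semicontinuity results.
The finite dimensional reduction in subsection 3.3 is of the kind used in \cite{BM,Sze}, and equivariant fibre integrals as in Lemma \ref{invariance} appear in \cite{DH}.
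The lower bound in Proposition \ref{barrier} follows the argument of Chen \cite{Che} and Tosatti \cite{Tos} for the K-energy.
The counting argument in Proposition \ref{finite} is Inoue's.
What we believe to be new is the barrier and its use to control a non-compact group acting on the base.
No result proved in \cite{Ino} is assumed.

\begin{organ}
Section 2 fixes notation and states the results we quote. They concern one manifold or one representation at a time.
In section 3, we construct the slice, state the separation property as Proposition \ref{separation}, prove the Key Observation and find the solitons on closed orbits.
In section 4, we construct the moduli space, identify its topology, and finally prove Proposition \ref{separation}.
Section 5 contains remarks on the proof.
\end{organ}

\section{K\"ahler--Ricci soliton and Ding functional}

\subsection{K\"ahler--Ricci soliton}

Let $T$ be an algebraic torus, $\TR$ its maximal compact subgroup and $\mathfrak t=\mathrm{Lie}(\TR)$.
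A \emph{Fano $T$-manifold} is a Fano manifold $X$ of dimension $n$ with an effective holomorphic $T$-action.
We write $\Aut_T(X)$ for the centralizer of $T$ in $\Aut(X)$.
The \emph{Hilbert character} $\chi=(\chi_m)_{m\geq0}$ of $X$ records the characters of $T$ on the spaces $H^0(X,-mK_X)$.
It is locally constant in equivariant families.

We write metrics $\phi$ on $-K_X$ additively, so that $e^{-\phi}$ is a volume form and the curvature is $\omega_\phi=dd^c\phi$, where $dd^c=\sqrt{-1}\partial\bar\partial$.
Let $\cH(X)$ be the set of smooth $\TR$-invariant metrics with $\omega_\phi>0$.
For a real holomorphic vector field $v$ preserving $\phi$, put $\theta_v=\theta_v(\phi):=L_{Jv}\phi$. Then
\begin{equation}\label{ham}
d\theta_v=2\,i_v\omega_\phi,\qquad \int_X\theta_v\,e^{-\phi}=0.
\end{equation}
The first identity holds for any invariant metric on an equivariant line bundle.
The second holds because the flow of $Jv$ preserves the total mass of $e^{-\phi}$.

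The function $\zeta\mapsto\int_Xe^{\theta_\zeta}\omega_\phi^n$ on $\mathfrak t$ depends only on $\chi$, and is strictly convex and proper \cite{TZ2,BW}.
Its minimum point $\xi$ is the \emph{K-optimal vector}, and we denote the minimum value by $\mathsf V$.
The pair $(T,\chi)$ is \emph{K-optimal} if $\xi$ generates a dense subgroup of $\TR$.
We fix such a pair and consider Fano $T$-manifolds with Hilbert character $\chi$.
Put
\[ \MA(\phi):=\mathsf V^{-1}e^{\theta_\xi(\phi)}\omega_\phi^n . \]
We call $\phi\in\cH(X)$ a \emph{soliton} if $\MA(\phi)=e^{-\phi}$.
Up to adding a constant to $\phi$, this is the equation $\Ric(\omega_\phi)-L_{J\xi}\omega_\phi=\omega_\phi$.

Every K\"ahler--Ricci soliton on a Fano manifold arises in this way, and is unique up to automorphisms together with its vector field \cite{TZ1,TZ2}.
An automorphism of $T$ preserving $\chi$ fixes $\xi$, so it is trivial.
Choose one pair in each isomorphism class of K-optimal pairs.
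Then the set $\KR(n)$ is the disjoint union, over these pairs, of the sets of isomorphism classes of Fano $T$-manifolds with solitons.

\begin{defin}[\cite{Ino}]
A \emph{gentle degeneration} of a Fano $T$-manifold $X$ is a family of Fano $T$-manifolds over a disc $\Delta$ which is equivariantly isomorphic to $X\times\Delta^*$ over $\Delta^*$ and whose central fibre has a soliton.
We call $X$ \emph{gentle} if it has a gentle degeneration.
\end{defin}

In \cite{Ino} the central fibre is said to be K-polystable, as an equivalent way \cite{BW,DatSze} of saying that it has a soliton. We only use the metric formulation.

\subsection{The Ding functional}

The \emph{energy} $E$ is the primitive of $\MA$ on $\cH(X)$, that is, $dE_\phi(u)=\int_Xu\,\MA(\phi)$.
It is defined up to a constant.
It is increasing, concave along affine segments, and satisfies $E(\phi+a)=E(\phi)+a$ for constants $a$.
For a $\TR$-invariant plurisubharmonic (psh) metric $\psi$, put
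\[ E(\psi):=\inf\{E(\psi')\mid\psi\leq\psi'\in\cH(X)\}. \]
Such a $\psi$ is a decreasing limit of elements of $\cH(X)$, and $E$ is continuous along decreasing sequences.
The set $\cE(X)=\{E>-\infty\}$ is the invariant part of the usual finite energy class. See \cite{BW,HL1} for these facts.
The \emph{Ding functional} on $\cE(X)$ is
\[ D:=L-E,\qquad L(\psi):=-\log\int_Xe^{-\psi}. \]
It does not change when a constant is added to $\psi$.
Differences of its values do not depend on the normalization of $E$.

\begin{thm}[Convexity, \cite{Bern,BW,HL1}]\label{convex}
Any $\psi_0,\psi_1\in\cH(X)$ are joined by a path $\psi_t\in\cE(X)$, the weak geodesic, such that $\|\psi_t-\psi_s\|_\infty\leq|t-s|\,\|\psi_1-\psi_0\|_\infty$ and $t\mapsto D(\psi_t)$ is convex on $[0,1]$.
\end{thm}

\begin{thm}[\cite{TZ1,TZ2,Bern,BW,HL1}]\label{solitons}
The minimizers of $D$ on $\cE(X)$ are exactly the solitons, up to additive constants.
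Suppose that $\phi_0$ is a soliton. Let $K$ be its stabilizer in $G=\Aut_T(X)$, and $\mathfrak k=\mathrm{Lie}(K)$.
\begin{enumerate}
\item The group $K$ is compact, and $G=K\exp(J\mathfrak k)$ is its complexification. The solitons on $X$ are the metrics $g^*\phi_0$ with $g\in G$.
\item The operator $\Delta_\xi:=\mathrm{tr}_{\omega_{\phi_0}}dd^c+J\xi$ on real $\TR$-invariant functions is self-adjoint for the measure $e^{-\phi_0}$. The map $v\mapsto\theta_v(\phi_0)$ is an isomorphism of $\mathfrak k$ onto $\Lambda:=\ker(\Delta_\xi+1)$.
\item (K-polystability, \cite[Theorem 1.5]{BW}.) If the central fibre of a $T$-equivariant special test configuration of $X$ has vanishing modified Futaki invariant, for instance if it has a soliton, then it is isomorphic to $X$ as a $T$-variety.
\end{enumerate}
\end{thm}

\begin{thm}\label{DK}
Elements of $\cE(X)$ have zero Lelong numbers \cite{GZ}.
If psh functions $u_i$ on a domain in $\mathbb C^n$ converge in $L^1_{\mathrm{loc}}$ to a psh function $u$ with zero Lelong numbers, then $e^{-u_i}\to e^{-u}$ in $L^1_{\mathrm{loc}}$ (Skoda's integrability theorem and \cite[Main Theorem 0.2]{DK}).
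\end{thm}

For $\phi\in\cH(X)$, put $\mu_\phi:=e^{-\phi}/\int_Xe^{-\phi}$, and let $\varepsilon(\phi)$ be the total variation of $\mu_\phi-\MA(\phi)$.

\begin{lem}\label{tangent}
For $\phi,\psi\in\cH(X)$, we have $D(\psi)\geq D(\phi)-\varepsilon(\phi)\|\psi-\phi\|_\infty$.
\end{lem}

\begin{proof}
Let $\phi+u_t$ be the geodesic from $\phi$ to $\psi$, so that $\|u_t\|_\infty\leq t\|\psi-\phi\|_\infty$.
Concavity gives $E(\phi+u_t)-E(\phi)\leq\int u_t\MA(\phi)$.
Expanding the exponential gives $L(\phi+u_t)-L(\phi)=\int u_t\mu_\phi+O(t^2)$.
By convexity,
\[ D(\psi)-D(\phi)\geq t^{-1}\bigl(D(\phi+u_t)-D(\phi)\bigr)\geq-\varepsilon(\phi)\|\psi-\phi\|_\infty-O(t). \]
Now let $t\to0$.
\end{proof}

\subsection{Linear quotients}

Let $V$ be a representation of the complexification $G$ of a compact group $K$, with a $K$-invariant Hermitian norm.
Let $B_r$ be the open ball of radius $r$, and $p:V\to V\sslash G$ the invariant theory quotient.

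\begin{thm}[\cite{MFK,KN,Nee,Sno}]\label{GIT}
Each fibre of $p$ contains exactly one closed orbit. This orbit contains the points of least norm in the fibre, and every point of the fibre tends to a point of it under some one parameter subgroup of $G$.
The complex space $V\sslash G$ is normal and has the quotient topology. The holomorphic functions on an open subset $\Omega$ of it are the invariant holomorphic functions on $p^{-1}(\Omega)$.
\end{thm}

In particular $GB_r$ is a union of fibres of $p$, and the sets $p(B_r)$ form a basis of open neighbourhoods of $p(0)$.
Let $\cN:=p^{-1}(p(0))$ be the \emph{null cone}.
We use two elementary remarks. By continuity of $p$,
\begin{equation}\label{null}
\text{if $b_i\to0$, $c_i\in Gb_i$ and $c_i\to c$, then $c\in\cN$.}
\end{equation}
For $v\in\mathfrak k$ the function $t\mapsto|\exp(tJv)b|^2$ is a sum of exponentials with nonnegative coefficients, hence convex. So for $g=\kappa\exp(Jv)$ with $\kappa\in K$,
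\begin{equation}\label{ball}
\text{if $b,gb\in B_r$, then $\exp(tJv)b\in B_r$ for $0\leq t\leq1$.}
\end{equation}

\section{Ding functional on a slice}

\subsection{Local slice}

Fano $n$-folds form a bounded family \cite{KMM}. Fix $k$ such that $-kK_X$ is very ample for all of them.
Let $W$ be the representation of $T$ with character $\chi_k$, and put $\PP=\PP(W^\vee)$.
Let $\Hilb$ be the Zariski open subset of the Hilbert scheme of $\PP$ which consists of the Fano $n$-folds embedded by the complete linear system $|-kK_X|$.
It is smooth, since the Euler sequence and Kodaira--Nakano vanishing give $H^1(X,N_{X/\PP})=0$.
Hence its $T$-fixed locus is smooth.
Let $H$ be the union of the components of this locus on which the Hilbert character is $\chi$.

Let $\Gamma$ be the centralizer of $T$ in $\Aut(\PP)$.
The $\Gamma$-orbits in $H$ correspond to the isomorphism classes of Fano $T$-manifolds with character $\chi$, and the stabilizer of $x\in H$ is the group $\Aut_T$ of the corresponding manifold.
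We call $x$ a \emph{soliton point} if this manifold has a soliton.

Fix a soliton point $y$, with manifold $Y\subset\PP$ and soliton $\phi_0$, and let $K\subset G\subset\Gamma$ be as in Theorem \ref{solitons}.
Let $V\subset T_yH$ be a $G$-invariant complement to the tangent space of the orbit $\Gamma y$.

\begin{lem}\label{slice}
For a small ball $B\subset V$ and $U:=GB$, there is a $G$-equivariant holomorphic map $\iota:U\to H$ with $\iota(0)=y$ such that
\[ \Gamma\times_GU\to H:\ [\gamma,b]\mapsto\gamma\,\iota(b) \]
is a local biholomorphism.
\end{lem}

\begin{proof}
Linearizing the action of the compact group $K$ at $y$, we get a $K$-equivariant holomorphic map $\iota:B\to H$ whose derivative at $0$ is the inclusion of $V$.
Being holomorphic, it also intertwines the vector fields $Jv$ for $v\in\mathfrak k$.
By \eqref{ball}, we have $\iota(gb)=g\,\iota(b)$ whenever $b,gb\in B$.
So $\iota$ extends equivariantly to $U$ (cf.\ \cite{Hei}).
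The displayed map has invertible derivative at $[1,0]$.
If $B$ is small, the same holds at $[1,b]$ for all $b\in B$, and then everywhere by equivariance.
\end{proof}

We call $\iota$ a \emph{slice} at $y$.
Let $\pi:\cX\to U$ be the pull-back of the universal family, with fibres $X_b\subset\PP$.
The group $G$ acts on $\cX$, and its subgroup $T$ acts trivially on $U$.
Here is the separation property.

\begin{prop}\label{separation}
Let $\iota:U\to H$ and $\iota':U'\to H$ be slices at soliton points $y$ and $y'$.
Suppose that $\gamma_i\,\iota(b_i)=\iota'(b_i')$, where $\gamma_i\in\Gamma$, $b_i\to0$ and $b_i'\to0$.
\begin{enumerate}
\item We have $y'\in\Gamma y$.
\item If $\iota=\iota'$, then $[\gamma_i,b_i]=[1,b_i']$ in $\Gamma\times_GU$ for infinitely many $i$.
\end{enumerate}
\end{prop}

The proof is given in subsection \ref{promised}. It depends only on section 2 and subsections 3.1 and 3.2.

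\subsection{The barrier}

For $g\in G$ and a metric $\psi$ on $-K_{X_b}$, let $g_*\psi$ be the corresponding metric on $-K_{X_{gb}}$.

\begin{lem}\label{invariance}
After shrinking $B$, the soliton $\phi_0$ extends to a smooth $K$-invariant metric $\phi$ on $-K_{\cX/B}$, with restrictions $\phi_b\in\cH(X_b)$, which has the following property.
Normalize the functionals $E_b$ and $D_b=L-E_b$ of $X_b$ by $E_b(\phi_b)=0$. Then
\[ E_{gb}(g_*\psi)=E_b(\psi),\qquad D_{gb}(g_*\psi)=D_b(\psi) \]
whenever $b,gb\in B$ and $\psi\in\cE(X_b)$.
\end{lem}

\begin{proof}
Take any smooth extension $\phi$, average it over $K$, and shrink $B$ so that it is positively curved on the fibres.
Let $\omega=dd^c\phi$ on the total space. For $\zeta\in\mathfrak k$, the first identity of \eqref{ham} gives
\[ (m+1)\,d(e^{\theta_\zeta}\omega^m)=2\,i_\zeta(e^{\theta_\zeta}\omega^{m+1}). \]
We integrate this along the fibres. Note that $\pi_*$ commutes with $d$ and $i_\zeta$, and that $\xi$ acts trivially on $B$.

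Taking $\zeta=\xi$ and $m=n+1$, we see that the real $K$-invariant $(1,1)$-form
\[ \eta:=\frac1{(n+1)\mathsf V}\,\pi_*(e^{\theta_\xi}\omega^{n+1}) \]
on the ball $B$ is closed.
Write $\eta=dd^cF$, where $F$ is $K$-invariant and $F(0)=0$.
Replacing $\phi$ by $\phi-\pi^*F$ leaves $\theta_\xi$ unchanged and subtracts $dd^cF$ from $\eta$.
So we may assume $\eta=0$.

Next take $\zeta=\xi+sv$ with $v\in\mathfrak k$ and $m=n$, and differentiate at $s=0$. We get
\[ d\int_{X_b}\theta_v\,\MA(\phi_b)=2\,i_v\eta=0 . \]
The integral vanishes at $b=0$ by \eqref{ham}, because $\MA(\phi_0)=e^{-\phi_0}$. Hence it vanishes for all $b$.

Now let $b,gb\in B$ with $g=\kappa\exp(Jv)$. By \eqref{ball}, the path $b_t=\exp(tJv)b$ stays in $B$, and
\[ \frac d{dt}E_b\bigl(\exp(tJv)^*\phi_{b_t}\bigr)=\int_{X_{b_t}}\theta_v\,\MA(\phi_{b_t})=0 . \]
Since $\phi$ is $K$-invariant, it follows that $E_b(g^*\phi_{gb})=0$.
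The functionals $E_b$ and $E_{gb}\circ g_*$ differ by a constant, and both vanish at $g^*\phi_{gb}$. So they agree.
Finally, $L(g_*\psi)=L(\psi)$.
\end{proof}

We fix this $\phi$, and rescale the norm of $V$ so that $B$ contains the closed unit ball.
Note that $D_b(\phi_b)=L(\phi_b)\to D_0(\phi_0)=0$ as $b\to0$.

\begin{prop}\label{barrier}
Let $c\in\cN\cap B$ and $\psi\in\cE(X_c)$ satisfy $D_c(\psi)\leq0$.
Then $c=0$ and $\psi=h^*\phi_0+a$ for some $h\in G$ and $a\in\mathbb R$.
\end{prop}

\begin{proof}
For $c=0$ this is Theorem \ref{solitons}. Suppose $c\neq0$.
Choose a one parameter subgroup $\lambda$ of $G$ with $c_t:=\lambda(e^{-t})c\to0$ as $t\to\infty$. Then $|c_t|\leq Ce^{-t}$.
By Lemma \ref{invariance} we may replace $c$ by some $c_{t_0}$, so we assume $|c_t|\leq1$ for $t\geq0$.

Put $\sigma_t:=\lambda(e^{-t})^*\phi_{c_t}\in\cH(X_c)$. Then
\[ D_c(\sigma_t)=D_{c_t}(\phi_{c_t})\to0,\qquad\varepsilon(\sigma_t)=\varepsilon(\phi_{c_t})\leq C'e^{-t},\qquad\|\sigma_t-\phi_c\|_\infty\leq C't . \]
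The second estimate holds because $\mu_{\phi_b}-\MA(\phi_b)$ is smooth in $b$ and vanishes at $b=0$.
The third holds because $d\sigma_t/dt$ is the pull-back of a Lie derivative of $\phi$, which is a bounded function over the closed unit ball.
Applying Lemma \ref{tangent} at $\sigma_t$ and letting $t\to\infty$, we obtain $D_c\geq0$ on $\cH(X_c)$.
By decreasing approximation, $D_c\geq0$ on $\cE(X_c)$.

So $\psi$ minimizes $D_c$, and $X_c$ has a soliton.
The manifolds $X_{\lambda(\tau)c}$, $\tau\in\mathbb C$, form a special test configuration of $X_c$ with central fibre $Y$.
Thus $X_c\cong Y$ by Theorem \ref{solitons}\,(3).
On the other hand, an equivariant local biholomorphism preserves the dimensions of stabilizers, and $\lambda$ does not fix $c$. So Lemma \ref{slice} gives
\[ \dim\Aut_T(X_c)=\dim G_c<\dim G=\dim\Aut_T(Y), \]
a contradiction.
\end{proof}

\subsection{Solitons on closed orbits}

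Fix a smooth $\TR$-equivariant trivialization $\cX|_B\cong B\times Y$ which is the identity on the central fibre.

\begin{prop}\label{existence}
There is a smooth family $\tilde\phi_b\in\cH(X_b)$, defined for small $b$, with $\tilde\phi_0=\phi_0$ and the following property.
For every small $\rho>0$ there is $r>0$ such that each closed orbit meeting $B_r$ contains a point $c\in B_\rho$ for which $\tilde\phi_c$ is a soliton.
\end{prop}

\begin{proof}
Put $\mu=e^{-\phi_0}$. Consider the equation
\begin{equation}\label{reduced}
\MA(\phi_b+u)-e^{-\phi_b-u}=w\mu
\end{equation}
for $w\in\Lambda$ and a $\TR$-invariant function $u\in C^{2,\alpha}(Y)$ orthogonal to $\Lambda$ in $L^2(\mu)$.
Its linearization in $(u,w)$ at $(b,u,w)=(0,0,0)$ is $(u,w)\mapsto\Delta_\xi u+u-w$.
By Theorem \ref{solitons}\,(2), this is an isomorphism onto the invariant $C^{0,\alpha}$ functions.
The implicit function theorem gives solutions $(u_b,w_b)$ for small $b$, with $(u_0,w_0)=(0,0)$. By elliptic regularity, $\tilde\phi_b:=\phi_b+u_b$ defines a smooth metric $\tilde\phi$ on the total space.
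Integrating \eqref{reduced} and using \eqref{ham}, we find $\int e^{-\tilde\phi_b}=1$.

Put $f(b):=D_b(\tilde\phi_b)$. For $v\in\mathfrak k$, Lemma \ref{invariance} and \eqref{reduced} give
\[ \frac d{dt}\Big|_{t=0}f(\exp(tJv)b)=\frac d{dt}\Big|_{t=0}D_b\bigl(\exp(tJv)^*\tilde\phi\bigr)=-\int_Y(L_{Jv}\tilde\phi)|_{X_b}\,w_b\,\mu . \]
The pairing $(v,w)\mapsto\int_Y(L_{Jv}\tilde\phi)|_{X_b}\,w\mu$ on $\mathfrak k\times\Lambda$ is nondegenerate at $b=0$ by Theorem \ref{solitons}\,(2), and hence for small $b$.
So if a small $b$ is a critical point of $f$ on its orbit, then $w_b=0$ and $\tilde\phi_b$ is a soliton.

By Proposition \ref{barrier} and compactness, there is $\delta>0$ with $f\geq2\delta$ on $\cN\cap\partial B_\rho$.
By \eqref{null} and $f(0)=0$, there is $r\in(0,\rho)$ such that every $b\in B_r$ satisfies $f(b)<\delta$ and $f>\delta$ on $Gb\cap\partial B_\rho$.
If $Gb$ is closed, then $f$ attains a minimum on the compact set $Gb\cap\overline{B_\rho}$, necessarily at a point $c\in B_\rho$. This is the required critical point.
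\end{proof}

\section{Canonical complex structure}

\subsection{The moduli stack $\K_{T,\chi}$}

\begin{defin}[\cite{Ino}]
An object of $\K_{T,\chi}$ is a proper smooth morphism $\mathcal M\to S$ of complex spaces, possibly non-reduced, with a fibrewise holomorphic $T$-action, whose fibres are gentle Fano $T$-manifolds with character $\chi$.
The arrows are the $T$-equivariant cartesian squares.
The stack $\K(n)$ is the disjoint union of the $\K_{T,\chi}$ over the K-optimal pairs in dimension $n$.
\end{defin}

A morphism from $\K_{T,\chi}$ to a complex space $Z$ is a rule which assigns to each object $\mathcal M\to S$ a holomorphic map $S\to Z$, compatibly with arrows.

Let $\mathcal M\to S$ be any family of Fano $T$-manifolds with character $\chi$.
By Kodaira vanishing, the direct image of $-kK_{\mathcal M/S}$ is locally free and commutes with base change.
Splitting it into weight bundles, we see that it is locally isomorphic to $W\otimes\mathcal O_S$ as a $T$-module. Consequently:
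\begin{itemize}
\item[$(*)$] Locally on $S$, the family is the pull-back of the universal family by a holomorphic map to $H$. Two such maps differ by a holomorphic map to $\Gamma$.
\end{itemize}

\subsection{Main construction}

\begin{thm}\label{main}
There are a normal Hausdorff complex space $\cK_{T,\chi}$ and a morphism $\K_{T,\chi}\to\cK_{T,\chi}$ through which every morphism from $\K_{T,\chi}$ to a complex space factors uniquely.
The points of $\cK_{T,\chi}$ are the isomorphism classes of Fano $T$-manifolds with character $\chi$ which have solitons.
All gentle degenerations of a gentle manifold $X$ have isomorphic central fibres, and the morphism sends $X$ to the class of this fibre.
\end{thm}

\begin{proof}
For each soliton point $y$ choose a slice, and put $U_y=GB_r$ and $H_y=\Gamma\iota(U_y)$. The set $H_y$ is open in $H$.
For all sufficiently small $r$, the following hold.
\begin{enumerate}
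\item[(a)] The closed orbits in $U_y$ map to soliton points.
\item[(b)] The map $\Gamma\times_GU_y\to H_y$ is biholomorphic.
\end{enumerate}
Indeed, (a) is Proposition \ref{existence}.
If the map in (b) failed to be injective for arbitrarily small $r$, we would get sequences contradicting Proposition \ref{separation}\,(2).
In the same way, Proposition \ref{separation}\,(1) gives:
\begin{enumerate}
\item[(c)] If $y,y'$ are soliton points in different orbits, then $H_y\cap H_{y'}=\emptyset$ for small enough radii.
\end{enumerate}

\emph{The underlying set.}
Let $H^\circ$ be the set of $x\in H$ such that $\overline{\Gamma x}$ contains a soliton point $y$.
Such an $x$ lies in the invariant open set $H_y$, whatever the radius. By (c), the orbit $q(x):=\Gamma y$ is therefore determined by $x$.
Let $\cK=\cK_{T,\chi}$ be the set of orbits of soliton points. We have defined a surjection $q:H^\circ\to\cK$.

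Let $b\in U_y$. By Theorem \ref{GIT}, there is a one parameter subgroup $\lambda$ of $G$ such that $\bar b=\lim_{\tau\to0}\lambda(\tau)b$ exists and has a closed orbit, and $\bar b\in U_y$.
By (a), we get $\iota(b)\in H^\circ$ and $q(\iota(b))=\Gamma\iota(\bar b)$. Thus $H^\circ=\bigcup_yH_y$ is open.
Moreover, the manifolds $X_{\lambda(\tau)b}$ form a gentle degeneration of $X_b$.
Conversely, by $(*)$, a gentle degeneration of the manifold of $x\in H$ gives a map from a small disc to $H$ which sends the punctured disc into $\Gamma x$ and the centre to a soliton point.
So $H^\circ$ is exactly the locus of gentle manifolds, and the central fibre is always $q(x)$.

\emph{The complex structure.}
Give $\cK$ the quotient topology and the sheaf $\mathcal O_\cK:=(q_*\mathcal O_{H^\circ})^\Gamma$.
We have seen that $x\in H_y$ if and only if $q(x)\subset H_y$. So $H_y=q^{-1}(q(H_y))$, and $q(H_y)$ is open.
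For $b,b'\in U_y$, property (b) gives
\[ q(\iota(b))=q(\iota(b'))\iff G\bar b=G\bar b'\iff p(b)=p(b'). \]
It also identifies the $\Gamma$-invariant open subsets of $H_y$ and their invariant functions with the $G$-invariant open subsets of $U_y$ and theirs.
By Theorem \ref{GIT}, the ringed space $q(H_y)$ is thus isomorphic to the open subset $p(U_y)$ of $V\sslash G$.
Hence $\cK$ is a normal complex space and $q$ is holomorphic. By (c), $\cK$ is Hausdorff.

\emph{The universal property.}
Given an object $\mathcal M\to S$, compose the local maps to $H^\circ$ provided by $(*)$ with $q$.
Since $q$ is $\Gamma$-invariant, they glue to a holomorphic map $S\to\cK$. This defines $\K_{T,\chi}\to\cK$.

Now consider a morphism $\K_{T,\chi}\to Z$.
Its value on the universal family is a $\Gamma$-invariant holomorphic map $\Phi:H^\circ\to Z$, and by $(*)$ it is determined by $\Phi$.
The map $\Phi$ is constant on orbit closures, so $\Phi=\bar\Phi\circ q$ for a unique continuous map $\bar\Phi:\cK\to Z$.
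Local holomorphic functions on $Z$ pull back under $\Phi$ to invariant functions, that is, to sections of $\mathcal O_\cK$.
So $\bar\Phi$ is holomorphic, and it is the unique factorization.
\end{proof}

\subsection{Consistency}

It remains to identify the topology of $\cK_{T,\chi}$.
In complexified Gromov--Hausdorff convergence, the metrics and the complex structures converge smoothly over the regular part of the limit \cite{PSS}.
All our limits are manifolds. So $X_i\to X$ in $\KR(n)$ means that, after pulling back by diffeomorphisms $X\to X_i$, the soliton metrics and the complex structures converge in $C^\infty$.

We also treat the symplectic model of \cite{Ino}.
Let $(M,\omega)$ be a symplectic $\TR$-manifold underlying a Fano $T$-manifold with character $\chi$ and a K\"ahler form in $2\pi c_1$.
Consider the invariant $\omega$-compatible complex structures on $M$ for which $\omega$ is a K\"ahler--Ricci soliton with vector $\xi$, with the $C^\infty$ topology.
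Let $K(M,\omega,T)$ be their quotient by the equivariant symplectomorphisms, and let $K_{T,\chi}$ be the disjoint union of these quotients over the isomorphism classes of $(M,\omega)$.
(In \cite{Ino} these complex structures are described as those of constant modified scalar curvature.
That curvature is $\Delta_\xi\log(e^{-\phi}/\MA(\phi))$ up to a constant, where $\omega=\omega_\phi$ and $\Delta_\xi$ is formed with $\phi$, so the two descriptions agree.)
By Theorem \ref{solitons}\,(1), the natural map $K_{T,\chi}\to\cK_{T,\chi}$ is bijective.

\begin{prop}\label{finite}
In dimension $n$, only finitely many of the spaces $\cK_{T,\chi}$ are non-empty.
The quantity $\int_X|\xi|^2\omega^n$ is bounded on $\KR(n)$.
\end{prop}

\begin{proof}
By boundedness, it is enough to consider the manifolds in one projective Hilbert scheme of one projective space $\PP^N$.
Let $A\subset\Aut(\PP^N)$ be the diagonal torus.
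Embedding $X$ by a basis of weight vectors, we may assume that $T\subset A$ fixes the Hilbert point $x$ of $X$.
A torus acting on a projective scheme has only finitely many stabilizers. So there are finitely many possibilities for the identity component $T'\supset T$ of the stabilizer of $x$ in $A$.
The $T'$-fixed locus in $\Hilb$ has finitely many components, so there are also finitely many possibilities for the Hilbert character $\chi'$ of $T'$ on $X$.

Suppose that $X$ has a soliton $\phi_0$.
Since $T'\subset\Aut_T(X)$, we may choose $\phi_0$ invariant under $T'_{\mathbb R}$, by Theorem \ref{solitons}\,(1).
Then \eqref{ham} gives $\int\theta_v\MA(\phi_0)=0$ for all $v\in\mathrm{Lie}(T'_{\mathbb R})$. So $\xi$ is the K-optimal vector of $(T',\chi')$.
Thus $(T',\chi')$ determines $\xi$, and hence $(T,\chi)$.

Integrating $\Delta_\xi\theta_\xi+\theta_\xi=0$ against $\omega^n$ gives $2\int|\xi|^2\omega^n=-\int\theta_\xi\,\omega^n$.
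The right hand side depends only on $(T,\chi)$.
\end{proof}

\begin{prop}\label{GH}
The natural bijections
\[ K_{T,\chi}\to\cK_{T,\chi},\qquad\coprod_{(T,\chi)}\cK_{T,\chi}\to\KR(n) \]
are homeomorphisms. In particular, each $K(M,\omega,T)$ is an open and closed subset of $\KR(n)$.
\end{prop}

\begin{proof}
Suppose $[X_i]\to[Y]$ in $\cK_{T,\chi}$.
In a slice at $Y$, the $X_i$ are represented by closed orbits meeting balls $B_{r_i}$ with $r_i\to0$.
By Proposition \ref{existence}, $X_i\cong X_{c_i}$, where $c_i\to0$ and $\tilde\phi_{c_i}$ is a soliton.
So the complex structures and the soliton forms $\omega_i$ converge smoothly, via $\TR$-equivariant diffeomorphisms. Thus $X_i\to Y$ in $\KR(n)$.
The forms $\omega_i$ are cohomologous to their limit $\omega$, so the equivariant Moser argument gives equivariant diffeomorphisms $f_i\to\mathrm{id}$ with $f_i^*\omega_i=\omega$.
Thus $[X_i]\to[Y]$ in $K_{T,\chi}$ as well.

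Conversely, suppose $X_i\to X$ smoothly. We must show convergence in $\coprod\cK_{T,\chi}$, and it is enough to do so along a subsequence of any given subsequence.
By Proposition \ref{finite}, we may assume that all $X_i$ have the same $(T,\chi)$.
Fix a $\TR$-invariant inner product on $W$, and choose $T$-equivariant isomorphisms $W\to H^0(X_i,-kK_{X_i})$ which are unitary for the $L^2$-norms of the soliton metrics.
By elliptic estimates, a subsequence converges smoothly to an isometric map $W\to H^0(X,-kK_X)$.
It is onto, by Riemann--Roch and Kodaira vanishing.
So the embeddings $X_i\to\PP$ converge smoothly to an embedding $X\to\PP$.

Let $x_i\in H$ and $x\in\Hilb$ be the Hilbert points.
Any limit point of the $x_i$ in the Hilbert scheme contains $X$ and has the same Hilbert polynomial, so it equals $x$.
Hence $x_i\to x$, and $x\in H$ because $H$ is closed in $\Hilb$.
The soliton vector fields converge too, since they are determined by the gradients of the Ricci potentials.
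So the soliton vector field of $X$ is the one induced by $\xi\in\mathfrak t$.
Therefore $x$ is a soliton point, and $[X_i]=q(x_i)\to q(x)=[X]$.

This proves that the second map is a homeomorphism.
It also proves the continuity of the first map, since the space of complex structures on $M$ is metrizable.
\end{proof}

Theorem \ref{main} and Proposition \ref{GH} give the Main Theorem, once Proposition \ref{separation} is proved.

\subsection{Proof of Proposition \ref{separation}}\label{promised}

Let $c_i\to c$ in $B$. We say that psh metrics $\sigma_i$ on $-K_{X_{c_i}}$ \emph{converge} to a psh metric $\sigma$ on $-K_{X_c}$ if they converge in $L^1_{\mathrm{loc}}$ in every holomorphic chart of $\cX$ in which $\pi$ is a projection.
In such a chart they are psh functions on a fixed polydisc, and the changes of charts converge smoothly. So the usual local theory applies.
In particular, Hartogs' lemma gives
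\begin{equation}\label{hartogs}
\limsup_i\ \sup_{X_{c_i}}(\sigma_i-\psi)\leq\sup_{X_c}(\sigma-\psi)
\end{equation}
for every continuous metric $\psi$ on $-K_{\cX/B}$ defined near $X_c$.

\begin{lem}\label{compact}
Let $c_i\to c$ in $B$, and let $\sigma_i\in\cE(X_{c_i})$ satisfy $\sup(\sigma_i-\phi_{c_i})=0$ and $E_{c_i}(\sigma_i)\geq-C$.
Then a subsequence converges to some $\sigma\in\cE(X_c)$, and along it
\[ L(\sigma_i)\to L(\sigma),\qquad D_c(\sigma)\leq\liminf D_{c_i}(\sigma_i). \]
\end{lem}

\begin{proof}
Cover $X_c$ by finitely many charts.
In each of them, a subsequence converges either in $L^1_{\mathrm{loc}}$ or locally uniformly to $-\infty$.
As $X_c$ is connected, the same alternative holds in all charts, and the normalization excludes the second one.
The limits define an invariant psh metric $\sigma$.

Let $\psi\in\cH(X_c)$ with $\psi\geq\sigma$, and extend it to a smooth family $\psi_b\in\cH(X_b)$ for $b$ near $c$.
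By \eqref{hartogs}, $\sigma_i\leq\psi_{c_i}+o(1)$. Hence
\[ \limsup E_{c_i}(\sigma_i)\leq\lim E_{c_i}(\psi_{c_i})=E_c(\psi). \]
Taking the infimum over $\psi$, we get $E_c(\sigma)\geq\limsup E_{c_i}(\sigma_i)\geq-C$. So $\sigma\in\cE(X_c)$.
Theorem \ref{DK} and a partition of unity now give $L(\sigma_i)\to L(\sigma)$, and the last inequality follows.
\end{proof}

We measure the distance of $\sigma\in\cE(X_b)$ from the reference metric by
\[ I_b(\sigma):=\sup(\sigma-\phi_b)-E_b(\sigma)\geq0 . \]
It is unchanged when a constant is added to $\sigma$, and it changes by at most $2$ when $\sigma$ changes by at most $1$ in the sup norm.

\begin{proof}[\textbf{Proof of Proposition \ref{separation}}]
Let $\phi$ and $\phi'$ be the reference metrics of the two slices, and put $\psi_i:=\gamma_i^*\phi'_{b_i'}\in\cH(X_{b_i})$.
The difference $D_{b_i}(\psi_i)-D_{b_i}(\phi_{b_i})$ does not depend on the normalization, so it changes sign when we exchange the two slices and invert $\gamma_i$.
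Both assertions are symmetric under this exchange.
Passing to a subsequence, we may therefore assume that the difference is nonpositive. In particular,
\begin{equation}\label{small}
\limsup D_{b_i}(\psi_i)\leq0 .
\end{equation}

\emph{Step 1: a bounded distance improves to a small one.}
Let $c_i\in Gb_i$ with $|c_i|\leq1$, and let $\sigma_i\in\cE(X_{c_i})$ satisfy $I_{c_i}(\sigma_i)\leq3$ and $\limsup D_{c_i}(\sigma_i)\leq0$.
We claim that along a subsequence, after adding constants to the $\sigma_i$,
\[ c_i\to0,\qquad\sigma_i\to h^*\phi_0,\qquad I_{hc_i}(h_*\sigma_i)\to0\qquad\text{for some }h\in G. \]

Indeed, we may assume $c_i\to c$, and $c\in\cN$ by \eqref{null}.
Normalize $\sup(\sigma_i-\phi_{c_i})=0$. Lemma \ref{compact} gives a limit $\sigma\in\cE(X_c)$ with $D_c(\sigma)\leq0$.
By Proposition \ref{barrier}, $c=0$, and $\sigma=h^*\phi_0$ after adding a constant.
Now $L(\sigma_i)\to L(\sigma)=0$, so Lemma \ref{invariance} gives
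\[ \liminf E_{hc_i}(h_*\sigma_i)=\liminf\bigl(L(\sigma_i)-D_{c_i}(\sigma_i)\bigr)\geq0 . \]
Since $h_*\sigma_i\to\phi_0$, we also have $\limsup\,\sup(h_*\sigma_i-\phi_{hc_i})\leq0$ by \eqref{hartogs}. This proves the claim.

\emph{Step 2: following the geodesic.}
Call $\sigma\in\cE(X_{b_i})$ \emph{near} if there is $g\in G$ with $|gb_i|\leq1$ and $I_{gb_i}(g_*\sigma)\leq1$.
The metric $\phi_{b_i}$ is near for large $i$. We claim that so is $\psi_i$.

Suppose that this fails along a subsequence.
Divide the geodesic from $\phi_{b_i}$ to $\psi_i$ into finitely many steps of sup norm at most $1$.
Let $\sigma_i$ be the first division point which is not near.
The preceding point is near, so there is $g_i\in G$ with $|g_ib_i|\leq1$ and $I_{g_ib_i}(g_{i*}\sigma_i)\leq3$.
By Lemma \ref{invariance}, convexity and \eqref{small},
\[ D_{g_ib_i}(g_{i*}\sigma_i)=D_{b_i}(\sigma_i)\leq\max\{D_{b_i}(\phi_{b_i}),D_{b_i}(\psi_i)\}\leq o(1). \]
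Step 1 applied to $g_{i*}\sigma_i$ shows that $\sigma_i$ is near, by means of $hg_i$, for infinitely many $i$. This is a contradiction.

So there are $g_i\in G$ with $|g_ib_i|\leq1$ and $I_{g_ib_i}(g_{i*}\psi_i)\leq1$.
Replace $(\gamma_i,b_i)$ by $(\gamma_ig_i^{-1},g_ib_i)$.
This does not change $[\gamma_i,b_i]$, and it replaces $\psi_i$ by $g_{i*}\psi_i$.
By Step 1 again, along a subsequence we still have $b_i\to0$, and the $\psi_i$ converge, up to constants, to the smooth metric $h^*\phi_0$ on $-K_Y$.

\emph{Step 3: the $\gamma_i$ converge.}
Represent $\gamma_i$ by a matrix $A_i$ of norm $1$. We may assume $A_i\to A\neq0$.
On the fibres over the closed unit balls, the curvatures of $\phi$ and $\phi'$ differ from $\frac1kdd^c\log|z|^2$ by $dd^c$ of uniformly bounded functions. Hence
\[ \psi_i-\phi_{b_i}=\frac1k\log\frac{|A_iz|^2}{|z|^2}+a_i+O(1)\qquad\text{on }X_{b_i}\subset\PP \]
for some constants $a_i$.
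As $Y$ spans $\PP$, the matrix $A$ does not vanish identically on $Y$.
Letting $i\to\infty$ and using Step 2, we see that $\log(|Az|/|z|)$ is bounded on $Y$. So $A$ vanishes nowhere on $Y$.

Every point of the manifold $Y'\subset\PP$ of $y'$ is a limit of points $[A_iz_i]$ with $[z_i]\in X_{b_i}$. It is therefore of the form $[Az]$ with $[z]\in Y$.
Since $Y'$ spans $\PP$, the matrix $A$ is invertible.
Thus $\gamma_i\to\gamma\in\Gamma$, and $\gamma y=y'$. This proves (1).

If $\iota=\iota'$, then $\gamma$ fixes $y$, so $\gamma\in G$.
The points $[\gamma_i,b_i]$ and $[1,b_i']$ both tend to $[\gamma,0]=[1,0]$, and they have the same image in $H$.
By Lemma \ref{slice} they coincide for all large $i$ in our subsequence. This proves (2).
\end{proof}

\section{Discussions}

\begin{rem}
By $(*)$, the stack $\K_{T,\chi}$ is the quotient stack $[H^\circ/\Gamma]$, so it is an Artin analytic stack.
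By property (b) in the proof of Theorem \ref{main}, each $[U_y/G]\to\K_{T,\chi}$ is an open embedding, and over it the moduli map is $[U_y/G]\to U_y\sslash G$.
In \cite{Ino} these charts are shown to be \'etale with finite fibres, and their being open embeddings is made to depend on a conjecture.
\end{rem}

\begin{rem}\label{noK}
K-polystability was quoted once, in Proposition \ref{barrier}, and only for brevity.
In that proof, $X_c$ has a soliton and $D_c(\sigma_t)\to0=\min D_c$.
Take a slice at the soliton point $\iota(c)$ as the first slice, with $b_i=0$. Take the slice at $y$ as the second one, with $b_i'=c_i=\lambda(e^{-i})c$ and $\gamma_i=\lambda(e^{-i})$.
Then \eqref{small} holds.
Since $b_i=0$, Steps 1--3 of subsection \ref{promised} use Proposition \ref{barrier} only at the origin, where it follows from the description of the minimizers in Theorem \ref{solitons}.
They give $X_c\cong Y$, as required.
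\end{rem}

\begin{rem}
As in \cite{Ino}, we have assumed that $(T,\chi)$ is K-optimal.
In the proof of Theorem \ref{main}, this enters only through Theorem \ref{solitons}.
For a larger torus, the description of the minimizers and items (1) and (2) remain true on passing to $\TR$-invariant objects, because the polar decomposition is unique; see \cite{HL1}, where the torus is arbitrary.
Item (3) can be avoided by Remark \ref{noK}.
So Theorem \ref{main} holds for every pair $(T,\chi)$.
\end{rem}

Our argument uses the smoothness of the fibres in Proposition \ref{existence} and Lemma \ref{compact}.
It says nothing about compactifying $\KR(n)$ or about its algebraicity.

\end{document}
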